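# Completely bounded norms of right module maps by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levene and Timoney showed that right $D_2$-module maps satisfy $\|T\|_{cb}=\|T\|$, found sharp bounds for right $D_n$-module maps, and deduced that every masa on an infinite-dimensional Hilbert space admits a bounded right module map that is not completely bounded. We give a short, self-contained proof of these results. It uses nothing beyond linear algebra and the spectral theorem. It also gives the stronger identity $\|T\|_{cb}=\|T_{n-1,1}\|$ for every $n\ge2$.

## 1. The theorem and its background

Write $M_{m,n}=\mathcal B(\mathbb C^n,\mathbb C^m)$, where $\mathbb C^\infty=\ell^2$, and let $D_n$ be the algebra of diagonal $n\times n$ matrices. A linear map $T$ is a *right $D$-module map* if $T(xb)=T(x)b$ for all $b\in D$. The map $T_{k,l}$ applies $T$ to each entry of a $k\times l$ block matrix, and $\|T\|_{cb}=\sup_{k,l}\|T_{k,l}\|$. Put
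$$C(m,n)=\sup\{\|T\|_{cb}:\ T\text{ a right $D_n$-module map on }M_{m,n},\ \|T\|\le1\}.$$

**Theorem.** *Let $1\le m\le\infty$ and $2\le n<\infty$.*

**(a)** *Every bounded right $D_n$-module map $T$ on $M_{m,n}$ satisfies $\|T\|_{cb}=\|T_{n-1,1}\|$. In particular, $\|T\|_{cb}=\|T\|$ when $n=2$.*

**(b)** *$C(m,n)\le\sqrt{\min\{m,n/2\}}$.*

**(c)** *$C(m,n)\ge\sqrt{r/d}$ for all positive integers $d\le m$ and $r\le\min\{n,d^2\}$. In particular, $C(m,n)>1$ when $m\ge2$ and $n\ge3$. Moreover,*
$$C(m,3)=\sqrt{3/2}\ \text{ and }\ C(m,4)=\sqrt2\quad(m\ge2),\qquad C(m,n)=\sqrt m\quad(n\ge m^2),$$
*and these values are attained by explicit maps.*

**(d)** *If $H$ is an infinite-dimensional Hilbert space and $D$ is a masa in $\mathcal B(H)$, then some bounded right $D$-module map $\mathcal K(H)\to\mathcal K(H)$ is not completely bounded.*

### Previous work

The theorem is due to Levene and Timoney [LT], except that for $n\ge3$ they have $T_{n,1}$ in place of $T_{n-1,1}$ in (a). See their Theorems 3.2, 5.5, 6.3 and 6.6, Proposition 4.4, Examples 6.1 and 6.2, and Corollaries 3.3, 6.5 and 6.12. Part (d) answered a question from [JLTT]. The corrected version of [LT] contains the only proof I know of.

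- For the two-column theorem, [LT] uses optimal Haagerup representations and Timoney's criteria [T] in terms of matrix numerical ranges. A case analysis follows, with a supporting hyperplane in $\mathbb R^3$, Carathéodory's theorem and the Toeplitz–Hausdorff theorem. The case $m=\infty$ is treated separately.
- The upper bounds and exact values rest on the two-column theorem and on further results of [T].
- For (d), [LT] first treats discrete masas. It then passes to general masas through Segal's structure theory and Maharam's theorem.

Timoney [T] proved that $\|T\|_{cb}=\|T_{n,n}\|$ for every elementary operator of length $n$. Watrous [W] reproved this for matrices, using fidelity and the rank-reduction method of semidefinite programming [B, P]. For $n=2$ this gives only $\|T\|_{cb}=\|T_{2,2}\|$.

### What is new

The main new step is to express $\|T\|_{cb}$ as the best constant in an inequality for orthogonal families (Lemma 1). Preserving the orthogonality of $n$ vectors costs only $n(n-1)$ real equations, whereas preserving their Gram matrix costs $n^2$. A dimension count therefore reaches level $n-1$ (Lemma 2). These two lemmas replace all the numerical-range theory and convex geometry above.

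The second simplification is to build the examples on arbitrary orthogonal projections (Lemma 3). This treats all masas at once, without measure theory.

Several ingredients are borrowed. The dimension count is a variant of the one in [B, P, W]. For $n=2$, the splitting it produces is akin to the local discrimination of two orthogonal states in [WSHV]. Averaging over pairs of columns, using clock-and-shift unitaries, and summing examples of growing size all come from [LT]. The test vectors in Lemma 3 are those of superdense coding [BW]. No result from these sources is assumed.

## 2. Orthogonal families: proof of (a) and (b)

Let $T$ be a bounded right $D_n$-module map on $M_{m,n}$. Put $p_j=e_je_j^*$, and define $a_j\in\mathcal B(\mathbb C^m)$ by $a_jv=T(ve_j^*)e_j$. Then $T(x)e_j=T(xp_j)e_j=a_jxe_j$, so
$$T(x)=\sum_{j=1}^n a_jxp_j,\qquad T_{k,l}(x)=\sum_{j=1}^n(a_j\otimes1_k)\,x\,(p_j\otimes1_l).$$

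Identify $\mathbb C^m\otimes\mathbb C^k$ with $M_{m,k}$, equipped with the Hilbert–Schmidt inner product $\langle v,w\rangle=\operatorname{tr}(w^*v)$ and norm $\|\cdot\|_2$. Then $a_j\otimes 1_k$ is left multiplication by $a_j$. Let $N_k\ge0$ be the least constant such that
$$\Big\|\sum_j a_jv_j\Big\|_2^2\le N_k^2\sum_j\|v_j\|_2^2\quad\text{for all pairwise orthogonal }v_1,\dots,v_n\in M_{m,k}.\tag{1}$$
Zero vectors are allowed. Appending a zero column shows that $N_k\le N_{k+1}$.

For such a family we always write
$$y=\sum_j a_jv_j,\qquad \lambda_j=\|v_j\|_2,\qquad w_j=v_j/\lambda_j,$$
with $w_j=0$ if $v_j=0$, and we regard $\lambda=(\lambda_j)$ as a vector in $\mathbb C^n$.

**Lemma 1.** *We have $N_k\le\|T_{k,1}\|$ and $\|T\|_{cb}=\sup_kN_k$.*

*Proof.* Given an orthogonal family, the operator $x\colon\mathbb C^n\to\mathbb C^m\otimes\mathbb C^k$ with $xe_j=w_j$ is a contraction, and $y=T_{k,1}(x)\lambda$. Hence $N_k\le\|T_{k,1}\|\le\|T\|_{cb}$.

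Conversely, let $x$ be a contractive $k\times l$ block matrix and let $\eta\in\mathbb C^n\otimes\mathbb C^l$ be a unit vector. Append to $x$ the $nl$ rows of $(1-x^*x)^{1/2}$, followed by zero rows to complete the last block row. This increases $k$, makes $x$ an isometry, and only appends coordinates to $T_{k,l}(x)\eta$. So, in bounding the norm of this vector, we may assume that $x$ is an isometry. The vectors $v_j=x(p_j\otimes1_l)\eta$ are then pairwise orthogonal, with $\sum_j\|v_j\|_2^2=1$. Thus $T_{k,l}(x)\eta=\sum_ja_jv_j$ has norm at most $N_k$. ∎

**Lemma 2.** *If $k\ge n$, then $N_k\le N_{k-1}$.*

*Proof.* Given an orthogonal family in $M_{m,k}$, consider the Hermitian $k\times k$ matrices $h$ such that
$$\langle v_ih,v_j\rangle=0\qquad(i<j).$$
They form a real vector space that contains $1$ and has dimension at least $k^2-n(n-1)\ge n\ge2$. Choose a nonscalar $h$ in this space. After adding a multiple of $1$ and rescaling, we may assume that its least eigenvalue is $0$ and its greatest is $1$. Then $b=h^{1/2}$ and $c=(1-h)^{1/2}$ are both singular.

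The family $(v_jb)$ is orthogonal, since $\langle v_ib,v_jb\rangle=\langle v_ih,v_j\rangle$. In an orthonormal basis of $\mathbb C^k$ whose last vector lies in $\ker b$, every $v_jb$ has zero last column. So (1) applies to this family with constant $N_{k-1}$. The same holds for $(v_jc)$. Therefore
$$\|yb\|_2^2\le N_{k-1}^2\sum_j\|v_jb\|_2^2,\qquad \|yc\|_2^2\le N_{k-1}^2\sum_j\|v_jc\|_2^2 .$$
Since $b^2+c^2=1$, adding these gives $\|y\|_2^2\le N_{k-1}^2\sum_j\|v_j\|_2^2$. ∎

**Proof of (a).** By the two lemmas, $\|T\|_{cb}=N_{n-1}\le\|T_{n-1,1}\|\le\|T\|_{cb}$. ∎

**Proof of (b).** Let $\|T\|\le1$, and take an orthogonal family with $\|\lambda\|=1$. By Lemma 1, it suffices to bound $\|y\|_2$.

By (a), the restriction of $T$ to any two columns is completely contractive, so it satisfies (1) with constant $1$. With indices taken modulo $n$, the Cauchy–Schwarz inequality gives
$$2\|y\|_2\le\sum_j\|a_jv_j+a_{j+1}v_{j+1}\|_2\le\sum_j(\lambda_j^2+\lambda_{j+1}^2)^{1/2}\le\sqrt{2n}.$$
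Hence $\|y\|_2\le\sqrt{n/2}$.

Next let $f\in\mathbb C^k$ be a unit vector. The matrix $z\in M_{m,n}$ with columns $w_jf$ is a contraction, because $\|z\mu\|\le\|\sum_j\mu_jw_j\|_2\le\|\mu\|$ for $\mu\in\mathbb C^n$. Hence $\|yf\|=\|T(z)\lambda\|\le1$. So $y$ is a contraction with $m$ rows, and $\|y\|_2\le\sqrt m$. ∎

## 3. One example: proof of (c) and (d)

There are $d^2$ unitaries on $\mathbb C^d$ that are pairwise orthogonal in the Hilbert–Schmidt inner product, namely
$$e_\nu\mapsto e^{2\pi i s\nu/d}\,e_{\nu+t}\qquad(s,t\in\mathbb Z/d\mathbb Z),$$
where the basis is indexed modulo $d$. Different values of $t$ give matrices with disjoint supports. For fixed $t$, different values of $s$ give orthogonal characters.

**Lemma 3.** *Let $H,K$ be Hilbert spaces, let $q$ be a projection of finite rank $d$ on $K$, and let $P_1,\dots,P_r$ be nonzero, pairwise orthogonal projections on $H$, with $r\le d^2$. Choose pairwise orthogonal unitaries $u_1,\dots,u_r$ on $qK$, and extend them by zero to $K$. Then the map*
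$$S(x)=\sum_{j=1}^r u_jxP_j$$
*on $\mathcal K(H,K)$ satisfies $\|S\|\le\sqrt d$ and $\|S\|_{cb}\ge\|S_{d,1}\|\ge\sqrt r$.*

*Proof.* Since the $P_j$ are orthogonal and $u_j^*u_j=q$,
$$\|S(x)\|^2\le\|S(x)\|_2^2=\sum_j\|qxP_j\|_2^2\le\|qx\|_2^2\le d\,\|x\|^2 .$$

Choose unit vectors $\xi_j\in P_jH$, and identify $qK\otimes\mathbb C^d$ with $M_{d,d}$ as before. The vectors $u_j^*/\sqrt d$ are orthonormal, so there is a finite-rank contraction $x\colon H\to qK\otimes\mathbb C^d$ with $x\xi_j=u_j^*/\sqrt d$. The vector $\xi=\sum_j\xi_j$ has norm $\sqrt r$, whereas
$$S_{d,1}(x)\xi=\sum_j\frac{u_ju_j^*}{\sqrt d}=\frac r{\sqrt d}\,1_d$$
has norm $r$. ∎

**Proof of (c).** Apply Lemma 3 with $H=\mathbb C^n$, $K=\mathbb C^m$ and $P_j=p_j$. Then $S/\|S\|$ is a right $D_n$-module map of norm $1$ and cb norm at least $\sqrt{r/d}$. The choice $(d,r)=(2,3)$ shows that $C(m,n)>1$ for $m\ge2$ and $n\ge3$. In the three stated cases of equality, the choices $(d,r)=(2,3)$, $(2,4)$ and $(m,m^2)$ respectively meet the upper bound (b). ∎

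**Proof of (d).** The masa $D$ contains arbitrarily large finite families of nonzero, pairwise orthogonal projections. Otherwise, a largest such family would consist of minimal projections with sum $1$. Each of them, say $P$, has $PD=\mathbb CP$ by the spectral theorem. So $P\mathcal B(H)P$ commutes with $D$ and hence lies in $D$. This forces $P$ to have rank one, and $H$ to be finite-dimensional.

Choose pairwise orthogonal projections $q_1,q_2,\dots$ on $H$, not necessarily in $D$, with $\operatorname{rank}q_i=16^i$. Let $S_i$ be the map of Lemma 3 with $K=H$, $q=q_i$, $r=16^{2i}$ and all the $P_j$ in $D$. It is a right $D$-module map because the $P_j$ commute with $D$. It satisfies $\|S_i\|\le4^i$ and $\|S_i\|_{cb}\ge16^i$. Thus
$$T=\sum_{i\ge1}8^{-i}S_i$$
converges in norm to a right $D$-module map on $\mathcal K(H)$ with $\|T\|\le1$. Since $q_iT(x)=8^{-i}S_i(x)$, we have $\|T\|_{cb}\ge2^i$ for every $i$. ∎

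This completes the proof of the theorem.

## 4. Remarks

**The remaining values of $n$.** For $n=1$, the map $T$ is a left multiplication, so $C(m,1)=1$. For $n=\infty$, the map $T$ commutes with truncation to the first $N$ columns, and the norm of an operator is the supremum of the norms of these truncations. Hence (b) and Lemma 3 give $C(m,\infty)=\sqrt m$.

**Beyond masas.** The construction in (d) works for any algebra $D\subseteq\mathcal B(H)$ whose commutant contains arbitrarily large finite families of nonzero, pairwise orthogonal projections. Also, the bound on $\|S\|$ did not use compactness. The same series therefore defines a bounded right $D$-module map $\mathcal B(H)\to\mathcal K(H)$ that is not completely bounded.

**Stabilisation in $m$.** Part (a) also shows that $C(m,n)$ is constant for $m\ge m_0=n(n-1)$. Indeed, take an orthogonal family in $M_{m,n-1}$. Choose isometries $V,W\colon\mathbb C^{m_0}\to\mathbb C^m$ such that the range of $V$ contains the range of every $v_j$, and the range of $W$ contains that of $y$. The module map $x\mapsto W^*T(Vx)$ on $M_{m_0,n}$ has norm at most $\|T\|$, and the family $(V^*v_j)$ gives it the same ratio in (1). So $C(m,n)\le C(m_0,n)$, and padding with zero rows gives the reverse inequality.

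The auxiliary Theorem 5.7 of [LT] states this with the threshold $n$. That statement plays no part in the theorem above, and I do not claim it. Its proof compresses the $a_j$ to an $n$-dimensional subspace $L$, and appears to need the inclusions $a_j^*L\subseteq L$, which are not established there.
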